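# Peak deletion and the polynomial identities for the $\varphi_{2,1}$ perturbation of $M(p,p+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all the even and odd $q$-trinomial identities of Berkovich and McCoy. Both sides count up-down paths in a strip by the positions of their peaks. Removing the last step of a path leads to the bosonic side, and removing all its peaks leads to the fermionic side. Only three textbook facts about $q$-binomial coefficients are assumed.

## 1. Introduction

The $q$-trinomial coefficients go back to the work of Andrews and Baxter [1] on a generalized hard hexagon model. Put $(q)_n=(1-q)\cdots(1-q^n)$ and

$$
{n+m\brack n}=\frac{(q)_{n+m}}{(q)_n(q)_m}\quad\text{for } n,m\in\mathbb Z_{\ge0},\qquad {n+m\brack n}=0\quad\text{otherwise}. \tag{1.1}
$$

For $L\ge0$ and $A,n\in\mathbb Z$, their definition can be written as

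$$
\binom{L}{A}^{n}=\sum_{\substack{M,x\in\mathbb Z\\ M-2x=A}}q^{x(M-x-n)}{L\brack M}{M\brack x}. \tag{1.2}
$$

Alternating sums of these coefficients occur in the dilute $A$ models [2]. As $L\to\infty$ they produce the Virasoro characters of $M(p,p+1)$,

$$
\chi_{r,s}(q)=\frac1{(q)_\infty}\sum_{k\in\mathbb Z}\left\{q^{pp'k^2+k(p'r-ps)}-q^{(pk+r)(p'k+s)}\right\},\qquad p'=p+1. \tag{1.3}
$$

Berkovich, McCoy and Pearce [3] conjectured a fermionic form, associated with the perturbation $\varphi_{2,1}$, for the sum that tends to the vacuum character $\chi_{1,1}$. Berkovich and McCoy [4] extended it to two families covering all characters and proved them. Their proof matches six bosonic recurrences with six fermionic ones obtained by telescopic expansion. It also needs modified $q$-binomials, whose extra terms are controlled by a separate argument.

Warnaar observed that one fermionic variable can be summed by the $q$-Chu–Vandermonde formula (see [4, Section 5]). In [5] he used this summation and (1.2) to deduce the vacuum identity from the vacuum case of Melzer's $q$-binomial identities [6]. This is the shortest earlier argument known to us, but it takes Melzer's identity as given. Extending it to all of [4] calls for both of Melzer's inequivalent families, with arbitrary boundary labels. After partial results in [7, 8], these were proved by Schilling [9] with recurrences, and by Foda and Welsh [10] with lattice paths. The path proof, reworked in [11], composes three operations: a dilation of the path, an insertion of particles, and a motion of those particles.

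Our purpose is to prove the full theorem of [4] from scratch. We extend Warnaar's two reductions to all labels and to both kinds of trinomial. We then obtain the $q$-binomial identities they require from a single factorization of words, equation (4.7), which treats the even and odd families together. No trinomial recurrences, telescopic expansions, modified binomials or particle moves are needed.

Adding and removing peaks is an old idea. It underlies Bressoud's lattice path method [12], and it is called 10-elimination in the theory of box-ball systems (see [13]). Our counting step (4.4) plays the role of the transforms in [10, 11], and it rests, as they do, on attaching auxiliary steps to the ends of a path. What we add is a choice of weight and end steps for which all preimages of a path can be written down, and weighed, at once.

We assume only the following facts [14, Chapter 3]. They are the two Pascal rules, the generating function for partitions in a box, and the $q$-Chu–Vandermonde sum:

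$$
q^{\sigma x}{M\brack x}=q^{\sigma M}{M-1\brack x-1}+q^{x}{M-1\brack x}\qquad(M\ge1,\ x\in\mathbb Z,\ \sigma=0,1), \tag{1.4}
$$

$$
\sum_{\substack{r_0,\dots,r_n\ge0\\ r_0+\dots+r_n=N}}q^{r_1+2r_2+\dots+nr_n}={n+N\brack n}\qquad(n\ge0), \tag{1.5}
$$

$$
\sum_{m_0+m_1=M}q^{m_0(t-m_1)}{L-t\brack m_0}{t\brack m_1}={L\brack M}\qquad(t=0,1,\dots,L). \tag{1.6}
$$

Section 2 states the identities and introduces the path sum. Sections 3 and 4 evaluate this sum in bosonic and in fermionic form. Section 5 records the limit $L\to\infty$, and Section 6 contains some remarks.

## 2. Identities

Let $\theta(\cdot)$ be $1$ or $0$ according as its argument is true or false. Fix $p\ge4$, $i\in\{0,1\}$, $1\le c\le p-2$ and $1\le b\le p-1$. Define $\epsilon\in\{0,1\}$ by

$$
\epsilon\equiv c+\delta_{c,1}+b+\delta_{b,1}+i(p-1)\pmod 2. \tag{2.1}
$$

In components, the fermionic polynomial of [4] is

$$
F^{p,i}_{c,b}(L)=\sum_{\mathbf m}q^{\Phi(\mathbf m)}{L-t\brack m_0}{t\brack m_1}\prod_{j=2}^{p-2}{\frac12(\delta_{j,2}m_0+m_{j-1}+m_{j+1}+\delta_{j,c}+\delta_{j,b})\brack m_j}. \tag{2.2}
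$$

The sum runs over $m_0,\dots,m_{p-2}\ge0$ with $m_{p-2}\equiv i+\delta_{b,p-1}\pmod2$. Here $m_{p-1}=0$, $t=\frac12(m_2+\epsilon)$ and

$$
\Phi(\mathbf m)=\tfrac12m_0^2+\tfrac12\sum_{j=1}^{p-2}m_j(m_j-m_{j+1})-\tfrac12\epsilon m_1-\tfrac12\theta(b>1)m_b. \tag{2.3}
$$

The bosonic polynomials $B_{a,b}(L,s)$ and $\tilde B_{a,b}(L,s)$ are the cases $n=0$ and $n=1$, respectively, of

$$
\sum_{k\in\mathbb Z}\left\{q^{pp'k^2+k(p'a-ps)}\binom{L}{2pk+a-b}^{n}-q^{(pk+a)(p'k+s)-n(2pk+a+b)}\binom{L}{2pk+a+b}^{n}\right\}. \tag{2.4}
$$

The theorem of [4] asserts the following for $L\ge0$, $1\le a\le p-2$ and $2\le b\le p-1$.

**Even identities**

$$
F^{p,0}_{a,1}(L)=\begin{cases}q^{a(a-1)/4}B_{a,1}(L,1),&a+\delta_{a,1}\text{ even},\\ q^{(a-1)(a-2)/4}B_{a,1}(L,2),&a+\delta_{a,1}\text{ odd},\end{cases} \tag{2.5}
$$

$$
F^{p,0}_{a,b}(L)=\begin{cases}q^{(b-a)(b-a+1)/4}B_{a,b}(L,b+1),&a+b+\delta_{a,1}\text{ even},\\ q^{(b-a)(b-a+3)/4}\tilde B_{a,b}(L,b+2),&a+b+\delta_{a,1}\text{ odd}.\end{cases} \tag{2.6}
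$$

**Odd identities**

$$
F^{p,1}_{p-a,1}(L)=\begin{cases}q^{a(a-1)/4}B_{a,1}(L,1),&a\text{ odd},\\ q^{(a-1)(a-2)/4}B_{a,1}(L,2),&a\text{ even},\end{cases} \tag{2.7}
$$

$$
F^{p,1}_{p-a,b}(L)+\delta_{L,0}\delta_{a,b}=\begin{cases}q^{(b-a)(b-a+1)/4}B_{a,b}(L,b+1),&a+b\text{ odd},\\ q^{(b-a)(b-a+3)/4}\tilde B_{a,b}(L,b+2),&a+b\text{ even}.\end{cases} \tag{2.8}
$$

These are (2.12)–(2.15) of [4], with the exponents of the prefactors collected. As in [4], $F^{p,1}_{p-1,b}$ means $F^{p,0}_{1,b}$, so for $a=1$ the odd identities repeat the even ones.

We now introduce the paths. A *path* $w$ is a starting height together with a finite word in the steps $U$ (up by one) and $D$ (down by one). Its vertices are numbered $0,1,\dots,|w|$. A *peak* is a vertex preceded by $U$ and followed by $D$. Let $\operatorname{maj}(w)$ be the sum of the positions of the peaks, and put

$$
\operatorname{wt}(w)=\operatorname{maj}(wD).
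$$

Thus $\operatorname{wt}$ also counts the last vertex when the last step is $U$.

For $1\le a,b\le p-1$, let $\mathcal P$ be the set of paths of any length from $a$ to $b$ with all heights in $[1,p-1]$. If such a path has length $M$, its numbers of up and down steps are

$$
u=\tfrac12(M+b-a),\qquad d=\tfrac12(M+a-b). \tag{2.9}
$$

Define the finite sum

$$
P_\nu(L)=\sum_{w\in\mathcal P}q^{\operatorname{wt}(w)+u(d-\nu)}{L\brack |w|}. \tag{2.10}
$$

All of (2.5)–(2.8) will follow from two evaluations of this sum. The bosonic one is

$$
P_1(L)=B_{a,b}(L,b+1),\qquad P_2(L)=\tilde B_{a,b}(L,b+2),\qquad P_0(L)=B_{a,1}(L,1)\ \text{ if } b=1. \tag{2.11}
$$

For the fermionic one, take $a=c$ if $i=0$ and $a=p-c$ if $i=1$. Then

$$
F^{p,i}_{c,b}(L)+\epsilon\,\delta_{L,0}\delta_{a,b}=q^{\kappa}P_\nu(L), \tag{2.12}
$$

where $\nu=\epsilon+\theta(b>1)$ and $\kappa=\frac14(b-a)(b-a+2\nu-1)$.

## 3. Bosonic evaluation

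Fix $a$. For $M\ge0$ with $M\equiv a-b\pmod2$, let $X^0_b(M)$ and $X^1_b(M)$ be the sums of $q^{\operatorname{maj}(w)}$ and of $q^{\operatorname{wt}(w)}$ over the paths of length $M$ in $\mathcal P$. We claim that, for $\sigma=0,1$,

$$
X^\sigma_b(M)=\sum_{k\in\mathbb Z}q^{k(pk+a)}\left\{q^{\sigma(u-pk)}{M\brack u-pk}-q^{\sigma(u+a+pk)}{M\brack u+a+pk}\right\}. \tag{3.1}
$$

This formula is classical [15, 16], and we include the usual proof.

### 3.1 Proof of (3.1)

Removing the last step gives, for $M\ge1$ and $1\le b\le p-1$,

$$
X^\sigma_b(M)=q^{\sigma M}X^0_{b-1}(M-1)+X^1_{b+1}(M-1), \tag{3.2}
$$

where $X^0_0=X^1_p=0$. Together with $X^\sigma_b(0)=\delta_{a,b}$, this determines $X$. The right side of (3.1) satisfies (3.2) term by term, by (1.4). It also has the correct boundary and initial values:

- If $b=0$ and $\sigma=0$, then $2u+a=M$, so the two terms with index $k$ cancel.
- If $b=p$ and $\sigma=1$, then $2u+a=M+p$, so the first term with index $k$ cancels the second term with index $k-1$.
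- If $M=0$ and $1\le b\le p-1$, then $|u|<p$ and $0<u+a<p$. Only the first term with $k=0$ can survive, and it equals $\delta_{a,b}$.

This proves (3.1).

### 3.2 Proof of (2.11)

In (2.4) put $s=b+\nu$, where $\nu=n+\sigma$, and expand both trinomials by (1.2). For given $M$, the index $x$ equals $u-pk$ in the first trinomial and $d-a-pk=M-(u+a+pk)$ in the second. Since $u-d=b-a$, the two exponents of $q$ are

$$
\begin{aligned}
&pp'k^2+k(p'a-ps)+(u-pk)(d+pk-n)\\
&\qquad=u(d-\nu)+k(pk+a)+\sigma(u-pk),\\[3pt]
&(pk+a)(p'k+s)-n(2pk+a+b)+(d-a-pk)(u+a+pk-n)\\
&\qquad=u(d-\nu)+k(pk+a)+\sigma(u+a+pk).
\end{aligned}
$$

By (3.1), the sum (2.4) therefore equals

$$
\sum_{M\equiv a-b\ (\mathrm{mod}\ 2)}q^{u(d-\nu)}{L\brack M}X^\sigma_b(M). \tag{3.3}
$$

The choices $\sigma=1$, $n=0,1$ give the first two parts of (2.11). If $b=1$, no path ends with $U$, so $X^0_1=X^1_1$. The choice $\sigma=n=0$ then gives the third part.

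## 4. Fermionic evaluation

Let $a$ be as in (2.12). We lower the ceiling of the strip one unit at a time. For $1\le j\le p-1$, let $\mathcal P_j$ be the set of paths from $a_j$ to $b_j$ with heights in $[1,p-j]$, where

$$
a_j=\begin{cases}\max(a+1-j,\,1),&i=0,\\ \min(a,\,p-j),&i=1,\end{cases}\qquad b_j=\max(b+1-j,\,1). \tag{4.1}
$$

Then $\mathcal P_1=\mathcal P$, and $\mathcal P_{p-1}$ contains only the empty path. Put $\alpha_{p-1}=\beta_{p-1}=0$ and, for $j\le p-2$,

$$
\alpha_j=\theta(j<c)-i,\qquad\beta_j=\theta(j<b), \tag{4.2}
$$

so that $a_{j+1}=a_j-|\alpha_j|$ and $b_{j+1}=b_j-\beta_j$.

From $w\in\mathcal P_j$ we form a path $\hat w$ by adjusting its ends:

1. If $\beta_j=1$, append a step $D$.
2. If $\alpha_j=1$, prepend a step $U$. If $\alpha_j=-1$, delete the first step.

When $\alpha_j=-1$, the path starts on the ceiling $a_j=p-j>1$, so the deleted step is a $D$. That step exists even for empty $w$, since then $b_j=a_j>1$ and a $D$ has been appended.

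Let $S(w)\subseteq\{0,\dots,|w|\}$ be the set of vertices of $w$ that are peaks of $\hat w$. A path ending with $U$ has $b_j>1$, hence $\beta_j=1$, and deleting an initial $D$ destroys no peak. Therefore

$$
\operatorname{wt}(w)=\sum_{x\in S(w)}x. \tag{4.3}
$$

For $j\le p-2$, let $Rw$ be the result of deleting all factors $UD$ of $\hat w$ simultaneously. The path $\hat w$ runs from $a_{j+1}$ to $b_{j+1}$, both below $p-j$, so each of its vertices at height $p-j$ is a peak. Hence $R$ maps $\mathcal P_j$ to $\mathcal P_{j+1}$.

We shall prove that, for $v\in\mathcal P_{j+1}$ of length $n$ and any integer $\ell\ge0$,

$$
\sum_{\substack{w\in\mathcal P_j\\ |w|=\ell,\ Rw=v}}q^{\operatorname{wt}(w)}=q^{\operatorname{wt}(v)+N(N-\alpha_j)}{n+N-|S(v)|\brack n},\qquad N=\tfrac12(\ell-n+\alpha_j+\beta_j). \tag{4.4}
$$

Define the *type* of $w\in\mathcal P$ to be $\boldsymbol\ell=(\ell_1,\dots,\ell_{p-2})$, where $\ell_j=|R^{j-1}w|$, and set $\ell_{p-1}=0$. Iterating (4.4) will give, for every $\boldsymbol\ell\in\mathbb Z_{\ge0}^{p-2}$,

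$$
\sum_{w\in\mathcal P\text{ of type }\boldsymbol\ell}q^{\operatorname{wt}(w)}=q^{E(\boldsymbol\ell)}K(\boldsymbol\ell), \tag{4.5}
$$

where

$$
\begin{aligned}
E(\boldsymbol\ell)&=\tfrac14\sum_{j=1}^{p-2}(\ell_j-\ell_{j+1})^2+\tfrac12(\ell_1-\ell_b)+\tfrac14(b-a),\\
K(\boldsymbol\ell)&=\theta\bigl(\ell_{p-2}\equiv i+\delta_{b,p-1}\ (\mathrm{mod}\ 2)\bigr)\prod_{j=2}^{p-2}{\frac12(\ell_{j-1}+\ell_{j+1}+\delta_{j,c}+\delta_{j,b})\brack \ell_j}.
\end{aligned}
$$

### 4.1 Proof of (4.4)

The end adjustments can be undone. So $w\mapsto W=\hat w$ identifies the paths of length $\ell$ in $\mathcal P_j$ with the paths $W$ of length $\ell+\alpha_j+\beta_j$ from $a_{j+1}$ to $b_{j+1}$ in $[1,p-j]$ such that

$$
W\text{ does not begin with }D\text{ if }\alpha_j=1,\qquad W\text{ does not end with }U\text{ if }\beta_j=1. \tag{4.6}
$$

Write $v=v_1\cdots v_n$. The words that become $v$ when their factors $UD$ are deleted are, each exactly once,

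$$
W=(UD)^{r_0}\,v_1\,(UD)^{r_1}\,v_2\cdots v_n\,(UD)^{r_n}, \tag{4.7}
$$

where all $r_x\ge0$, and $r_x\ge1$ at each peak $x$ of $v$. The last condition says that $W$ has no factors $UD$ other than the displayed ones. Every such $W$ stays in $[1,p-j]$, and it has the required length exactly when $\sum r_x=N$.

Condition (4.6) adds the requirements $r_0\ge1$ if $\alpha_j=1$ and $v_1=D$, and $r_n\ge1$ if $\beta_j=1$ and $v_n=U$. We claim that, when $\sum r_x=N$, all these lower bounds together amount to

$$
r_x\ge1\quad\text{for every }x\in S(v). \tag{4.8}
$$

Only the end vertices need checking.

- If $v_1=D$, then $a_{j+1}>1$. So $\alpha_j$ and $\alpha_{j+1}$ both equal $1$ when $i=0$, and neither does when $i=1$. Thus $r_0\ge1$ is required exactly when $0\in S(v)$. If $v_1=U$, it is not required and $0\notin S(v)$.
- If $v_n=U$, then $b_{j+1}>1$, so $\beta_j=\beta_{j+1}=1$. Thus $r_n\ge1$ is required and $n\in S(v)$. If $v_n=D$, it is not required and $n\notin S(v)$.
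- If $v$ is empty, there are no requirements, and $S(v)$ is empty unless $\alpha_{j+1}=\beta_{j+1}=1$. In that case $\alpha_j=\beta_j=1$, so $r_0=N\ge1$ holds automatically.

Now consider the $k$th factor $UD$ of (4.7), counted from the left. If it is inserted at vertex $x$ of $v$, its peak is vertex $x+2k-1$ of $W$, which is vertex $x+2k-1-\alpha_j$ of $w$. Summing over $k=1,\dots,N$ and using (4.3), we get

$$
\operatorname{wt}(w)=N(N-\alpha_j)+\sum_x x\,r_x.
$$

Subtract $1$ from $r_x$ for each $x\in S(v)$. By (4.3), this lowers $\sum x\,r_x$ by $\operatorname{wt}(v)$. By (4.8), it leaves arbitrary nonnegative integers with sum $N-|S(v)|$. Hence (4.4) follows from (1.5). Both sides vanish when $N-|S(v)|\notin\mathbb Z_{\ge0}$.

### 4.2 Proof of (4.5)

Put $N_j=\frac12(\ell_j-\ell_{j+1}+\alpha_j+\beta_j)$ for $j\le p-2$, and $N_{p-1}=0$. A path $v\in\mathcal P_j$ with $|v|=\ell_j$ and $|Rv|=\ell_{j+1}$ has $|S(v)|=N_j$. Starting from the empty path in $\mathcal P_{p-1}$, apply (4.4) for $j=p-2,\dots,1$. The left side of (4.5) becomes

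$$
\prod_{j=1}^{p-2}q^{N_j(N_j-\alpha_j)}{\ell_{j+1}+N_j-N_{j+1}\brack \ell_{j+1}}.
$$

The last binomial is ${N_{p-2}\brack0}$, where $2N_{p-2}=\ell_{p-2}-i+\delta_{b,p-1}\ge-1$. It therefore equals the parity factor of $K$. The other binomials are those of $K$, because $\alpha_{j-1}-\alpha_j=\delta_{j,c}$ and $\beta_{j-1}-\beta_j=\delta_{j,b}$ for $2\le j\le p-2$.

For the exponent, we have

$$
4N_j(N_j-\alpha_j)=(\ell_j-\ell_{j+1}+\beta_j)^2-\alpha_j^2.
$$

These terms add up to $4E(\boldsymbol\ell)$, since

$$
\sum_j\beta_j(\ell_j-\ell_{j+1})=\ell_1-\ell_b,\qquad\sum_j\beta_j^2=b-1,\qquad\sum_j\alpha_j^2=a_1-a_{p-1}=a-1.
$$

This proves (4.5).

### 4.3 Proof of (2.12)

In (2.2) put $\ell_1=m_0+m_1$ and $\ell_j=m_j$ for $j\ge2$. The product over $j$, together with the parity restriction, is then $K(\boldsymbol\ell)$.

If $K(\boldsymbol\ell)\ne0$, then by (4.5) some path has type $\boldsymbol\ell$, so $\ell_2\equiv a_2+b_2\pmod2$. Here $b_2=b-1+\delta_{b,1}$, while $a_2=c-1+\delta_{c,1}$ for $i=0$ and $a_2=p-c-\delta_{c,1}$ for $i=1$. Comparison with (2.1) gives

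$$
\ell_2\equiv\epsilon\pmod2,\qquad t=\lceil\ell_2/2\rceil. \tag{4.9}
$$

Since $\frac12m_0^2+\frac12m_1^2-tm_1=m_0(t-m_1)+\frac12\ell_1^2-t\ell_1$, the exponent (2.3) satisfies

$$
\begin{aligned}
\Phi(\mathbf m)-m_0(t-m_1)&=\tfrac14\ell_1^2+\tfrac14\sum_{j=1}^{p-2}(\ell_j-\ell_{j+1})^2-\tfrac12\epsilon\ell_1-\tfrac12\theta(b>1)\ell_b\\
&=E(\boldsymbol\ell)+\tfrac14\ell_1^2-\tfrac12\nu\ell_1-\tfrac14(b-a)\\
&=E(\boldsymbol\ell)+u(d-\nu)+\kappa,
\end{aligned}
$$

where $u,d$ are given by (2.9) with $M=\ell_1$.

For fixed $\boldsymbol\ell$, the sum over $m_0+m_1=\ell_1$ is given by (1.6) if $t\le L$, that is, if $\ell_2\le2L$. It vanishes otherwise. By (4.5),

$$
F^{p,i}_{c,b}(L)=q^\kappa\sum_{\substack{w\in\mathcal P\\ |Rw|\le2L}}q^{\operatorname{wt}(w)+u(d-\nu)}{L\brack|w|}. \tag{4.10}
$$

It remains to see which terms of $P_\nu(L)$ are missing from (4.10). We always have $|Rw|\le|w|+1$: if two steps are added to $w$, then $\hat w$ begins with $U$ and ends with $D$, so it has a peak to delete. A missing nonzero term thus satisfies

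$$
2L<|Rw|\le|w|+1\le L+1.
$$

This forces $L=0$ and $w$ empty, so $a=b$ and $\kappa=0$. For the empty path, $|Rw|\le1$ and (4.9) give $|Rw|=\epsilon$. Its term equals $1$, and at $L=0$ it is missing exactly when $\epsilon=1$. This proves (2.12).

### 4.4 Proof of the even and odd identities (2.5)–(2.8)

By (2.11), the right side of (2.12) takes the following values.

| Case | $\nu$ | $q^\kappa P_\nu(L)$ |
|---|---|---|
| $b=1,\ \epsilon=0$ | $0$ | $q^{a(a-1)/4}B_{a,1}(L,1)$ |
| $b=1,\ \epsilon=1$ | $1$ | $q^{(a-1)(a-2)/4}B_{a,1}(L,2)$ |
| $b>1,\ \epsilon=0$ | $1$ | $q^{(b-a)(b-a+1)/4}B_{a,b}(L,b+1)$ |
| $b>1,\ \epsilon=1$ | $2$ | $q^{(b-a)(b-a+3)/4}\tilde B_{a,b}(L,b+2)$ |

For $i=0$ we have $\epsilon\equiv a+\delta_{a,1}+b+\delta_{b,1}\pmod 2$. In particular $\epsilon=0$ when $a=b$, so the correction in (2.12) vanishes. This gives (2.5) and (2.6).

For $i=1$ and $2\le a\le p-2$ we have $\epsilon\equiv a+b+\delta_{b,1}+1\pmod 2$. Now $a=b$ implies $b>1$ and $\epsilon=1$, so the correction is $\delta_{L,0}\delta_{a,b}$. This gives (2.7) and (2.8). Their remaining case $a=1$ repeats the even identities, and the proof is complete. $\square$

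## 5. The limit $L\to\infty$ and Virasoro characters

The character identities follow as in [4]. By [1, (2.48), (2.49)], as $L\to\infty$,

$$
\binom LA^0\to\frac1{(q)_\infty},\qquad\binom LA^1\to\frac{1+q^A}{(q)_\infty}.
$$

Comparing (2.4) with (1.3), we find

$$
B_{a,b}(L,s)\to\chi_{a,s},\qquad\tilde B_{a,b}(L,b+2)\to\chi_{a,b+2}+q^{a-b}\chi_{a,b}, \tag{5.1}
$$

where $\chi_{a,p+1}=0$. The quadratic part of $\Phi$ is positive definite, so the limit of (2.2) can be taken term by term. It replaces ${L-t\brack m_0}$ by $1/(q)_{m_0}$. With these substitutions, (2.5)–(2.8) become fermionic formulas for the characters and the two-term combinations in (5.1).

## 6. Closing remarks

The even and odd families come from the same set of paths. They differ only in the treatment of the starting point as the ceiling comes down. For $i=0$ it descends at once and stops at the floor. For $i=1$ it waits for the ceiling and then descends with it. The term $\delta_{L,0}\delta_{a,b}$, which arises in [4] from a negative solution of the $(\mathbf n,\mathbf m)$-system, is here the contribution of the empty path.

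Summing (4.5) over $\ell_2,\dots,\ell_{p-2}$ and comparing with (3.1) gives Melzer's identities in the form obtained by replacing $q$ with $1/q$. The $q$-binomial identities behind Warnaar's reduction are thus proved along the way.
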